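\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Th}{\Theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\Symzero}{\operatorname{Sym}_0(n)}

\begin{document}

\title{On local maxima of lattice theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Th(\alpha,L)=\sum_{v\in L}e^{-\pi\alpha|v|^2}$, where $\alpha>0$ and $L\subset\R^n$ ranges over the lattices of covolume one. Local maxima of $L\mapsto\Th(\alpha,L)$ are known to exist in dimension $32$. We prove that there are none, for any $\alpha>0$, when
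\[
2\le n\le13.
\]
In every dimension $n\ge2$, we show that a unimodular lattice with a vector of squared length $1$ or $2$ is never a local maximum. This determines which even unimodular lattices of dimension at most $32$ occur as local maxima. We also prove that a lattice which is critical for all $\alpha$ is an orthogonal sum of stable lattices of covolume one.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the critical points of the theta function on the space of lattices of fixed covolume. We ask in which dimensions, and for which lattices, a critical point can be a local maximum.

We first fix the notation. Throughout, $n\ge2$, the lattice $L\subset\R^n$ has covolume one, and $L^*$ is its dual. We call $L$ \emph{unimodular} if $L=L^*$, and \emph{even} if all its squared lengths are even integers. A \emph{root} of a unimodular lattice is a vector of squared length $1$ or $2$. For a lattice $K$ of any rank $k$, put
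\[
\Th(\alpha,K)=\sum_{v\in K}e^{-\pi\alpha|v|^2},\qquad\alpha>0.
\]
With the covolume and the dual taken in the span of $K$, Poisson summation reads
\begin{equation}\label{eq:poisson}
\Th(\alpha,K)=\covol(K)^{-1}\alpha^{-k/2}\,\Th(\alpha^{-1},K^*).
\end{equation}

Let $\Symzero$ be the space of real symmetric $n\times n$ matrices of trace zero. Up to rotations, the covolume-one lattices near $L$ are the lattices $e^{H/2}L$ with $H\in\Symzero$ small. Set
\[
\phi_H(s)=\Th(\alpha,e^{sH/2}L).
\]
We say that $L$ is \emph{critical at the scale $\alpha$} if $\phi_H'(0)=0$ for all $H\in\Symzero$. If moreover $\phi_H''(0)\le0$ for all such $H$, we call $L$ a \emph{weak maximum at the scale $\alpha$}. Every local maximum, strict or not, is a weak maximum.

\subsection{Main results}
Our first theorem treats all lattices and all scales in low dimensions.

\begin{theorem}[Dimensions at most thirteen]\label{thm:low}
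Let $2\le n\le13$ and $\alpha>0$. No covolume-one lattice in $\R^n$ is a weak maximum at the scale $\alpha$. In particular, $\Th(\alpha,\cdot)$ has no local maximum on the space of these lattices.
\end{theorem}

For unimodular lattices with roots, the restriction on the dimension can be removed.

\begin{theorem}[Unimodular lattices with roots]\label{thm:roots}
A unimodular lattice of dimension $n\ge2$ which contains a root is not a weak maximum at any scale $\alpha>0$.
\end{theorem}

Combined with known results on lattices without roots, this gives a classification.

\begin{corollary}\label{cor:32}
Let $L$ be an even unimodular lattice of dimension $n\le32$. Then $L$ is a local maximum of $\Th(\alpha,\cdot)$ for some $\alpha>0$ if and only if $n=32$ and $L$ has no roots.
\end{corollary}

The maxima in Corollary~\ref{cor:32} are critical at every scale. This property is equivalent to every nonzero shell being a spherical $2$-design; see Coulangeon--Lazzarini \cite{CL}. Our last theorem gives the structure of such lattices. A covolume-one lattice is \emph{semistable} if all its nonzero sublattices have covolume at least one, and \emph{stable} if the inequality is strict for those of smaller rank.

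\begin{theorem}[Lattices critical at every scale]\label{thm:stable}
If $L$ is critical at every scale $\alpha>0$, then $L$ is semistable. Moreover, it is an orthogonal sum of stable lattices of covolume one.
\end{theorem}

The question of local maxima was raised by Regev and Stephens-Davidowitz \cite{RS}. Their approach to the reverse Minkowski theorem maximizes the theta function over semistable lattices. Boundary points are handled by induction on the dimension, and interior local maxima are the obstruction. For the convergent Epstein zeta function, a Laplacian argument excludes local maxima; see Sarnak--Str\"ombergsson \cite{SS} and Eisenberg--Regev--Stephens-Davidowitz \cite{ERS}. For the theta function, the Laplacian takes both signs.

Heimendahl, Marafioti, Thiemeyer, Vallentin and Zimmermann \cite{HMTVZ} showed how to compute the Morse index of the even unimodular lattices of dimension at most $24$, and found local maxima in dimension $32$. Theirs is the work closest to ours. The planar case of our problem goes back to Montgomery's analysis \cite{Mon}. We know of no earlier theorem excluding local maxima for all lattices and all scales in a dimension $n\ge3$.

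We do not determine the least dimension $n_0$ in which a local maximum occurs. Theorem~\ref{thm:low} and \cite{HMTVZ} give
\[
14\le n_0\le32.
\]

For a lattice whose automorphism group acts irreducibly, semistability follows from the uniqueness of the canonical filtration \cite{Gr}, an observation due to Bost (see \cite{BC}). Theorem~\ref{thm:stable} requires no symmetry.

\subsection{Proof strategy and context}
As in \cite{SS} and Coulangeon \cite{Cou}, the Hessian is expressed through fourth moments. At a critical point it is given by a fully symmetric tensor of order four, which is the same for $L$ and for $L^*$. At a weak maximum, the symmetry of this tensor bounds the fourth moment of the discrete Gaussian in every direction.

A lower bound for the same moment comes from arithmetic: the inner product $N$ of a lattice vector and a dual vector is an integer, so $N^4\ge N^2$. This is Venkov's argument for strongly perfect lattices \cite{Ven}; here the Hessian inequality replaces his design identity. It excludes short vectors from both $L$ and $L^*$. On the other hand, the trace of the Hessian forces short vectors to exist. For $n\ge4$, the two conclusions are incompatible when
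\[
3(n+2)<4\pi^2,
\]
that is, when $n\le11$. In dimensions $12$ and $13$ we add two Poisson identities for Laguerre functions, of the kind used by Cohn and Elkies \cite{CE}. Stationarity and Poisson summation were also combined by Luo and Wei \cite{LW}, for the minimization problem in dimension four.

Theorems~\ref{thm:roots} and~\ref{thm:stable} use two correlation inequalities of Regev and Stephens-Davidowitz \cite{RSineq}, whose short proofs we include.

\subsection{Outline of the paper}
In Section~\ref{sec:moments}, we compute the first two variations and record the duality and correlation identities.

In Section~\ref{sec:short}, we prove the directional moment bound and deduce the bounds on short vectors.

In Section~\ref{sec:low}, we prove Theorem~\ref{thm:low}, first for $n\le11$ and then for $n=12,13$.

In Section~\ref{sec:roots}, we prove Theorem~\ref{thm:roots} and Corollary~\ref{cor:32}.

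In Section~\ref{sec:stable}, we prove Theorem~\ref{thm:stable}.

\section{Gaussian moments and duality}\label{sec:moments}

The main conclusion of this section is Proposition~\ref{prop:tensor}, which describes a weak maximum in terms of moments. Fix $\alpha>0$ and rescale the two lattices by
\[
\Gamma=\sqrt{2\pi\alpha}\,L,\qquad\Gamma'=\sqrt{2\pi/\alpha}\,L^*.
\]
Then
\begin{equation}\label{eq:integrality}
x\cdot x'\in2\pi\Z\qquad(x\in\Gamma,\ x'\in\Gamma').
\end{equation}
Let $X\in\Gamma$ and $X'\in\Gamma'$ be random vectors with probabilities proportional to $e^{-|x|^2/2}$. Both are symmetric. Their fourth moment tensors are
\[
M_{ijkl}=\E X_iX_jX_kX_l,\qquad M'_{ijkl}=\E X'_iX'_jX'_kX'_l.
\]
For a fully symmetric tensor $A$ of order four and a symmetric matrix $H$, write $A[H]=\sum A_{ijkl}H_{ij}H_{kl}$. Let $J$ be the fourth moment tensor of the standard Gaussian on $\R^n$, so that
\[
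J[H]=(\tr H)^2+2\tr H^2.
\]

\begin{proposition}[Moments at a weak maximum]\label{prop:tensor}
Let $L$ be a weak maximum at the scale $\alpha$. There are $\sigma,\sigma'>0$ with $\sigma+\sigma'=1$ such that
\[
\E XX^T=\sigma I,\qquad\E X'X'^T=\sigma'I,\qquad
\Delta:=\sigma J-M=\sigma'J-M'.
\]
Moreover,
\begin{equation}\label{eq:positive}
\Delta[H]\ge0\qquad(H\in\Symzero).
\end{equation}
The number $\delta=\Delta[I]/(n(n+2))$ is nonnegative, and
\begin{equation}\label{eq:radial}
\E|X|^4=n(n+2)(\sigma-\delta),\qquad\E|X'|^4=n(n+2)(\sigma'-\delta).
\end{equation}
\end{proposition}

\subsection{The first two variations}
Put $S=\E XX^T$ and $S'=\E X'X'^T$. Both matrices are positive definite. Gaussian decay permits termwise differentiation of
\[
\phi_H(s)=\sum_{x\in\Gamma}\exp\bigl(-\tfrac12x^Te^{sH}x\bigr),
\]
and we obtain
\begin{equation}\label{eq:variations}
\frac{\phi_H'(0)}{\phi_H(0)}=-\frac12\tr(HS),\qquad
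\frac{\phi_H''(0)}{\phi_H(0)}=\frac14M[H]-\frac12\tr(H^2S).
\end{equation}
Thus $L$ is critical exactly when $S$ is scalar.

Next apply Poisson summation to $x\mapsto e^{-|x-z|^2/2}$ on $\Gamma$, and divide by the same identity at $z=0$. The result is
\begin{equation}\label{eq:mgf}
\E e^{z\cdot X}=e^{|z|^2/2}\,\E e^{iz\cdot X'}\qquad(z\in\R^n).
\end{equation}
Its quadratic terms give $S+S'=I$. In particular, $L$ is critical at $\alpha$ if and only if $L^*$ is critical at $1/\alpha$.

\begin{proof}[Proof of Proposition~\ref{prop:tensor}]
The assertion on second moments has just been proved. Take logarithms in \eqref{eq:mgf} and compare the terms of degree four. This gives
\[
M-\sigma^2J=M'-\sigma'^2J.
\]
Since $\sigma-\sigma^2=\sigma\sigma'=\sigma'-\sigma'^2$, the two expressions for $\Delta$ agree. For $H\in\Symzero$, formula \eqref{eq:variations} becomes $\phi_H''(0)=-\frac14\phi_H(0)\Delta[H]$, which proves \eqref{eq:positive}.

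By full symmetry, the trace of the quadratic form $\Delta[\cdot]$ on all symmetric matrices is
\[
\sum_{i,j}\Delta_{ijij}=\sum_{i,j}\Delta_{iijj}=\Delta[I].
\]
The unit matrix direction contributes $\Delta[I]/n$. Hence the trace on $\Symzero$ is $(1-1/n)\Delta[I]$, and \eqref{eq:positive} gives $\delta\ge0$. Finally, $M[I]=\E|X|^4$ and $J[I]=n(n+2)$ give \eqref{eq:radial}.
\end{proof}

Because $\Delta$ is the same on both sides, $L^*$ is then a weak maximum at the scale $1/\alpha$. We may therefore interchange the primed and unprimed quantities.

\subsection{Two correlation inequalities}
The following inequalities are due to Regev and Stephens-Davidowitz \cite{RSineq}. They are needed only in Sections~\ref{sec:roots} and~\ref{sec:stable}.

\begin{lemma}\label{lem:correlation}
For every lattice $L$ and every $\alpha>0$, the following hold.
\begin{enumerate}
\item $\E|X|^4\ge(\tr S)^2+2\tr S^2$.
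\item For every linear subspace $W\subset\R^n$ and every $z\in\R^n$,
\[
\E\bigl[(z\cdot X)^2\mid X\in W\bigr]\le\E(z\cdot X)^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be an independent copy of $X$, and put $U=X+Y$ and $V=X-Y$. The pair $(U,V)$ ranges over the pairs $(u,v)\in\Gamma^2$ with $u\equiv v\pmod{2\Gamma}$, with probability proportional to $e^{-|u|^2/4}e^{-|v|^2/4}$. Given their common class modulo $2\Gamma$, the vectors $U$ and $V$ are therefore independent and identically distributed. By Jensen's inequality, every real function $g$ of polynomial growth satisfies
\begin{equation}\label{eq:doubling}
\E g(U)g(V)\ge(\E g(U))^2\ge0.
\end{equation}
For $g(u)=|u|^2$, this reads
\[
2\E|X|^4+2(\tr S)^2-4\tr S^2\ge4(\tr S)^2,
\]
which is (1).

For (2), take $g(u)=(z\cdot u)\sin(w\cdot u/2)$, where $w\in\R^n$. Then
\[
\bigl((z\cdot X)^2-(z\cdot Y)^2\bigr)\bigl(\cos(w\cdot X)-\cos(w\cdot Y)\bigr)=-2g(U)g(V).
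\]
By \eqref{eq:doubling}, the covariance of $(z\cdot X)^2$ and $\cos(w\cdot X)$ is nonpositive. Average $w$ over a centred isotropic Gaussian on $W^\perp$, and let its variance tend to infinity. The averaged cosine converges boundedly to the indicator of $\{X\in W\}$, and (2) follows.
\end{proof}

\section{Directional estimates and short vectors}\label{sec:short}

In this section $L$ is a weak maximum at the scale $\alpha$, and $n\ge3$. We put
\[
\eps=\frac\delta\sigma,\qquad\eps'=\frac\delta{\sigma'},\qquad c_n=\frac{n+2}{n-2}.
\]
By \eqref{eq:radial}, both $\eps$ and $\eps'$ lie in $[0,1)$. Let $\lambda$ and $\lambda'$ be the least squared lengths of nonzero vectors of $\Gamma$ and $\Gamma'$. The next proposition bounds them from both sides.

\begin{proposition}[Short vectors at a weak maximum]\label{prop:short}
We have
\begin{equation}\label{eq:short}
\frac{4\pi^2}{3+c_n\eps'}\le\lambda\le(n+2)(1-\eps),\qquad
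\frac{4\pi^2}{3+c_n\eps}\le\lambda'\le(n+2)(1-\eps').
\end{equation}
\end{proposition}

The lower bounds require a fourth moment in a single direction $u$. Since $uu^T$ has nonzero trace, \eqref{eq:positive} does not apply to it directly. The following lemma measures the loss.

\begin{lemma}[Directional fourth moments]\label{lem:direction}
For every unit vector $u$,
\[
\E(u\cdot X)^4\le\sigma(3+c_n\eps),\qquad
\E(u\cdot X')^4\le\sigma'(3+c_n\eps').
\]
\end{lemma}

\begin{proof}
Choose an orthonormal basis with $e_1=u$, and set
\[
A=\Delta_{1111},\qquad B=\sum_{j\ge2}\Delta_{11jj},\qquad C=\sum_{i,j\ge2}\Delta_{iijj}.
\]
Then $A+2B+C=n(n+2)\delta$. Applying \eqref{eq:positive} to $e_1e_j^T+e_je_1^T$ gives $\Delta_{11jj}\ge0$ for $j\ge2$, so $B\ge0$. Applying it to $\operatorname{diag}(n-1,-1,\ldots,-1)$ gives
\[
0\le(n-1)^2A-2(n-1)B+C=n(n-2)A-2nB+n(n+2)\delta.
\]
Hence $A\ge-c_n\delta$. The lemma follows, because
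\[
A=3\sigma-\E(u\cdot X)^4=3\sigma'-\E(u\cdot X')^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
Choose $x\in\Gamma$ with $|x|^2=\lambda$. By \eqref{eq:integrality},
\[
(x\cdot X')^4\ge4\pi^2(x\cdot X')^2.
\]
Taking expectations and using Lemma~\ref{lem:direction}, we find
\[
\lambda^2\sigma'(3+c_n\eps')\ge4\pi^2\lambda\sigma'.
\]
This is the lower bound for $\lambda$. The upper bound follows from $|X|^4\ge\lambda|X|^2$, the identity $\E|X|^2=n\sigma$ and \eqref{eq:radial}. The bounds for $\lambda'$ are symmetric.
\end{proof}

\section{Exclusion of maxima in low dimensions}\label{sec:low}

We now prove Theorem~\ref{thm:low}. Suppose that $L$ is a weak maximum at the scale $\alpha$. By duality we may assume $\sigma\ge\frac12\ge\sigma'$, so that
\begin{equation}\label{eq:order}
\eps\le\eps',\qquad\eps\le2\delta.
\end{equation}
For $n\ge3$, the two bounds on $\lambda'$ in \eqref{eq:short} give
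\begin{equation}\label{eq:key}
(n+2)(1-\eps')(3+c_n\eps)\ge4\pi^2>39.47.
\end{equation}
This suffices through dimension eleven. In the two remaining dimensions, it supplies the initial bound for a moment argument.

\subsection{Dimensions at most eleven}
If $4\le n\le11$, then $c_n\le3$. By \eqref{eq:order}, the left side of \eqref{eq:key} is at most
\[
3(n+2)(1-\eps'^2)\le39,
\]
a contradiction. If $n=3$, then $c_n=5$, and the left side is at most $25(1-\eps'^2)\le25$, again a contradiction.

If $n=2$, then \eqref{eq:radial} gives $\E|X|^4\le8\sigma$, whence $\lambda\le4$. It also gives $\E(u\cdot X')^4\le\E|X'|^4\le8\sigma'$ for every unit vector $u$. Using this in place of Lemma~\ref{lem:direction} in the proof of Proposition~\ref{prop:short}, we obtain $\lambda\ge\pi^2/2>4$. This is impossible.

\subsection{Two radial moment identities}
Define a probability measure $\nu$ on $(0,\infty)$ by
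\[
\int f\,d\nu=\frac1n\Bigl(\E\bigl[|X|^2f(|X|^2)\bigr]+\E\bigl[|X'|^2f(|X'|^2)\bigr]\Bigr).
\]
Its mass is $\sigma+\sigma'=1$, and it is supported in $[\min(\lambda,\lambda'),\infty)$. By \eqref{eq:radial},
\begin{equation}\label{eq:mean}
\int r\,d\nu(r)=(n+2)(1-2\delta).
\end{equation}
Put $a=n/2$, and write $(b)_j=b(b+1)\cdots(b+j-1)$.

\begin{lemma}\label{lem:laguerre}
The polynomials
\begin{align*}
Q_3(r)&=r^2-3(a+2)r+2(a+1)_2,\\
Q_5(r)&=r^4-5(a+4)r^3+10(a+3)_2\,r^2-10(a+2)_3\,r+4(a+1)_4
\end{align*}
have integral zero with respect to $\nu$.
\end{lemma}

\begin{proof}
Let
\[
p_k(r)=\sum_{j=0}^k(-1)^j\binom kj(a+j)_{k-j}\,r^j,
\]
which is $k!$ times the Laguerre polynomial $L_k^{(a-1)}(r)$. The function $p_k(|x|^2)e^{-|x|^2/2}$ is an eigenfunction, with eigenvalue $(-1)^k$, of the unitary Fourier transform with kernel $e^{-ix\cdot\xi}$. Poisson summation therefore gives
\[
\E p_k(|X|^2)+\E p_k(|X'|^2)=0\qquad(k\text{ odd}).
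\]
Divide by $n=2a$. The constant terms contribute $(a+1)_{k-1}$, and hence
\[
(a+1)_{k-1}+\sum_{j=1}^k(-1)^j\binom kj(a+j)_{k-j}\int r^{j-1}\,d\nu=0.
\]
The cases $k=3$ and $k=5$ are the two assertions.
\end{proof}

\subsection{Dimensions twelve and thirteen}
Let $n\in\{12,13\}$, so that $c_n\le1.4$. By \eqref{eq:order} and \eqref{eq:key},
\[
15(1-\eps')(3+1.4\eps')>39.47.
\]
The left side decreases for $\eps'\ge0$ and equals $39.36$ at $\eps'=0.2$. Thus $\eps\le\eps'<0.2$, and \eqref{eq:short} gives
\[
\min(\lambda,\lambda')>\frac{39.47}{3.28}>12.
\]
Put $y=r-12$ and $\mu_j=\int y^j\,d\nu$. Since $y>0$ on the support of $\nu$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\mu_1\mu_3\ge\mu_2^2,\qquad\mu_2\mu_4\ge\mu_3^2.
\end{equation}

\medskip
\noindent\emph{The case $n=12$.} Here
\begin{align*}
Q_3&=r^2-24r+112=y^2-32,\\
Q_5&=r^4-50r^3+900r^2-7200r+20160\\
&=y^4-2y^3-36y^2-288y-2304.
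\end{align*}
By \eqref{eq:mean} and Lemma~\ref{lem:laguerre}, we have $\mu_1\le2$, $\mu_2=32$ and
\[
\mu_4-2\mu_3=36\mu_2+288\mu_1+2304\le4032.
\]
However, \eqref{eq:CS} gives $\mu_3\ge512$ and then $\mu_4\ge16\mu_3$. Thus $\mu_4-2\mu_3\ge7168$, a contradiction.

\medskip
\noindent\emph{The case $n=13$.} Now, with exact decimal coefficients,
\begin{align*}
Q_3&=r^2-25.5r+127.5=y^2-1.5y-34.5,\\
Q_5&=r^4-52.5r^3+997.5r^2-8478.75r+25436.25\\
&=y^4-4.5y^3-28.5y^2-306.75y-2652.75.
\end{align*}
Consequently,
\begin{equation}\label{eq:13}
\mu_1=3-30\delta\le3,\qquad\mu_2=34.5+1.5\mu_1\le39,\qquad\mu_4-4.5\mu_3\le4684.5.
\end{equation}
By \eqref{eq:CS}, it follows that $\mu_3^2/39-4.5\mu_3\le4684.5$. The left side exceeds $4800$ whenever $\mu_3\ge530$. Therefore
\begin{equation}\label{eq:upper3}
\mu_3<530.
\end{equation}

We use this bound to improve the estimate on the support of $\nu$. By \eqref{eq:CS} and \eqref{eq:13},
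\[
\mu_3\ge\frac{(34.5+1.5\mu_1)^2}{\mu_1}.
\]
The right side decreases on $(0,3]$ and exceeds $534$ at $\mu_1=2.8$. Hence $\mu_1>2.8$. This means $\delta<1/150$, and \eqref{eq:order} gives $c_n\eps<0.02$. Returning to \eqref{eq:key}, we find
\[
1-\eps'>\frac{39.47}{15\cdot3.02}>0.87.
\]
Thus $\eps\le\eps'<0.13$, and \eqref{eq:short} now yields
\[
\min(\lambda,\lambda')>\frac{39.47}{3.182}>12.4.
\]
The polynomial
\[
(y-0.4)(y-15)^2=y^3-30.4y^2+237y-90
\]
is therefore nonnegative on the support of $\nu$. Integrating it and using \eqref{eq:13}, we obtain
\[
\mu_3\ge30.4\mu_2-237\mu_1+90=1138.8-191.4\mu_1\ge564.6.
\]
This contradicts \eqref{eq:upper3}, and Theorem~\ref{thm:low} is proved.\qed

\section{Unimodular lattices}\label{sec:roots}

For a root of squared length two, the inequality $N^4\ge N^2$ alone is too weak near $\alpha=1$. Translation by the root produces vectors with $N=\pm2$, and their contribution closes the gap.

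\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Suppose that $L=L^*$ is a weak maximum at the scale $\alpha$. By duality we may assume $\alpha\ge1$. Theorem~\ref{thm:low} gives $n\ge14$, so $c_n\le4/3$. By Lemma~\ref{lem:correlation}(1) and \eqref{eq:radial}, we have $\sigma-\delta\ge\sigma^2$, that is,
\[
\eps\le1-\sigma.
\]
Let $v\in L$ satisfy $|v|^2=k\in\{1,2\}$, and put
\[
t=\pi\alpha\ge\pi,\qquad N=\frac{v\cdot X}{\sqrt{2t}}.
\]
The random variable $N$ is an integer, and $\E N^2=k\sigma/(2t)$. Lemma~\ref{lem:direction} gives
\begin{equation}\label{eq:root}
\frac{2t}k\cdot\frac{\E N^4}{\E N^2}\le3+c_n\eps\le\frac{13}3-\frac43\sigma.
\end{equation}
If $k=1$, the left side is at least $2\pi>13/3$, which is impossible.

Let $k=2$. Then
\[
\PP(N=0)\ge1-\E N^2\ge1-\frac1\pi>\frac23.
\]
Translation by $\pm v$ maps the vectors of $L$ orthogonal to $v$ onto those having inner product $\pm2$ with $v$. It increases each squared length by $2$. Hence $\PP(|N|=2)=2e^{-2t}\,\PP(N=0)$, and
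\[
\E N^4-\E N^2\ge12\,\PP(|N|=2)\ge16e^{-2t}.
\]
Substitute this in \eqref{eq:root}, with $\E N^2=\sigma/t$, and apply the arithmetic--geometric mean inequality:
\[
\frac{13}3\ge t+\frac{16t^2e^{-2t}}\sigma+\frac43\sigma
\ge t+\frac{16}{\sqrt3}\,te^{-t}>t(1+9e^{-t}).
\]
The last function increases on $[\pi,\infty)$, since there
\[
9(t-1)e^{-t}\le9(\pi-1)e^{-\pi}<9\cdot2.15\cdot0.044<1.
\]
Its value at $\pi$ exceeds $3.14\,(1+9\cdot0.043)>4.35>13/3$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:32}]
By Theorem~\ref{thm:roots}, a local maximum has no roots. The dimension of an even unimodular lattice is divisible by eight, and below dimension $32$ the only such lattice without roots is the Leech lattice \cite[Chapter~16]{CS}. It is a strict local minimum of $\Th(\alpha,\cdot)$ for every $\alpha>0$ by \cite{SS}, and so is not a local maximum. Conversely, every even unimodular lattice of dimension $32$ without roots is a local maximum of $\Th(1,\cdot)$ by \cite{HMTVZ}.
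\end{proof}

\section{Lattices critical at every scale}\label{sec:stable}

We deduce Theorem~\ref{thm:stable} from the following comparison between a lattice and its sublattices. A sublattice $K\subset L$ is \emph{primitive} if it is the intersection of $L$ with the span of $K$.

\begin{proposition}[Comparison with sublattices]\label{prop:sub}
Let $L$ be critical at every scale, and let $K\subset L$ be primitive of rank $k\ge1$. Then
\[
\Th(\alpha,K)\le\Th(\alpha,L)^{k/n}\quad(\alpha>0),\qquad\covol(K)\ge1.
\]
If $\covol(K)=1$, the first inequality is an equality for every $\alpha$.
\end{proposition}

\begin{proof}
Let $W$ be the span of $K$. At each scale the covariance of $X$ is scalar. Summing Lemma~\ref{lem:correlation}(2) over an orthonormal basis of $W$ therefore gives
\[
\E\bigl[|X|^2\mid X\in W\bigr]\le\frac kn\E|X|^2.
\]
The two expectations equal $-2\alpha\,\partial_\alpha\log\Th(\alpha,K)$ and $-2\alpha\,\partial_\alpha\log\Th(\alpha,L)$, respectively. Thus
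\[
h(\alpha)=\frac kn\log\Th(\alpha,L)-\log\Th(\alpha,K)
\]
is nonincreasing. It tends to $0$ as $\alpha\to\infty$. By \eqref{eq:poisson}, it tends to $\log\covol(K)$ as $\alpha\to0$. All three assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Every sublattice has finite index in a primitive one, so Proposition~\ref{prop:sub} shows that $L$ is semistable. If $L$ is not stable, it has a primitive sublattice $K$ of covolume one and rank $k$, with $0<k<n$. We show that $K$ is an orthogonal summand.

Let $W$ be the span of $K$, and let $\overline L$ be the orthogonal projection of $L$ onto $W^\perp$. Then $\overline L$ has covolume one, and its dual is the primitive sublattice $L^*\cap W^\perp$ of $L^*$. By Section~\ref{sec:moments}, the lattice $L^*$ is also critical at every scale. The equality case of Proposition~\ref{prop:sub}, applied to $L$ and to $L^*$, together with \eqref{eq:poisson}, gives
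\[
\Th(1,K)=\Th(1,L)^{k/n},\qquad\Th(1,\overline L)=\Th(1,L)^{(n-k)/n}.
\]
In particular,
\begin{equation}\label{eq:product}
\Th(1,L)=\Th(1,K)\,\Th(1,\overline L).
\end{equation}

For each $w\in\overline L$, choose $z_w\in W$ with $w+z_w\in L$. Poisson summation along the fibres gives
\[
\Th(1,L)=\sum_{w\in\overline L}e^{-\pi|w|^2}\sum_{\xi\in K^*}e^{-\pi|\xi|^2}\cos(2\pi\,\xi\cdot z_w).
\]
Replacing every cosine by $1$ produces the right side of \eqref{eq:product}. Hence every cosine equals $1$, and $z_w\in K$ for all $w$. It follows that $\overline L\subset L$, so $L$ is the orthogonal sum of $K$ and $\overline L$.

At each scale, the covariances of the two summands are the diagonal blocks of a scalar matrix. Both summands are therefore critical at every scale. Since a lattice of rank one and covolume one is stable, induction on the rank completes the proof.
\end{proof}

\end{document}
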